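# An exact threshold and a discontinuous transition in the random model of the growth of small populations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The survival threshold of a row of individuals of two sexes, in which fertile neighbours mate and newborns fill the gaps, is found exactly for zero and for weak social mobility. Without mobility the replacement fertility is 2, with or without an age hierarchy, and the population dies out at the threshold. For every sufficiently small mobility $m>0$ the threshold is the minimum of an explicit rational function. The replacement fertility is then $2+4\sqrt{(a-1)(a+D)m/D}+O(m)$, where $a$ is the age of maturity and $D$ the lifespan. The transition becomes discontinuous: at the threshold itself, one couple can found an exponentially growing population.

## 1 Introduction

Let me say at the outset that this paper contains no simulation. Its purpose is to explain a numerical experiment of Pater [1]. He placed individuals in a row, let neighbours mate, and observed a transition between extinction and growth at a fertility of $2.8\pm0.2$. Sorting the row by age did not lower this threshold. A little mobility, however, destroyed the clusters of peers on which reproduction depends.

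I will determine the threshold and show that it moves by the square root of the mobility. I will also prove an effect which the experiment did not show: arbitrarily weak mobility makes the survival probability jump. I first recall what is known about two-sex populations and fix the rules, and then give the results with their proofs.

## 2 Model

The usual rigorous description of a two-sex population is Daley's bisexual branching process [2]. For superadditive mating its extinction criterion is due to Daley, Hull and Taylor [3] and, with several types, to Fritsch, Villemonais and Zalduendo [4]. Under their assumptions, extinction is certain exactly when an asymptotic growth factor is at most 1. For overlapping generations, Gordeev, Mota and Yarovaya [5] give separate sufficient conditions for extinction and for survival, using the largest and smallest reproduction rates over all states.

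These results do not decide Pater's problem. Here births depend on the arrangement of the individuals, and the smallest reproduction rate is zero. Mating is not superadditive, because juveniles can separate adults. Sexual reproduction on a lattice has been treated for fast stirring by Durrett and Neuhauser [6], whereas our stirring is slow and our lattice grows. I know of no earlier theorem on this model.

Ages are $1,\dots,D$. The fertile ages are $F=\{a,\dots,D\}$, where $a\ge2$ and $L=D-a+1\ge3$. A state is a finite row of sites, each holding a gap or an individual with an age and a sex. A *couple* is a pair of adjacent fertile individuals of opposite sex. Fix $0<p<1$ and $0\le m\le1$. One step of **model A** has four stages.

1. Each couple independently has one child with probability $p$. Its sex is decided by a fair coin.
2. Individuals of age $D$ die and leave gaps. All others become one year older.
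3. The children, of age 1, occupy a uniformly chosen set of gaps. Any surplus is appended at the right end.
4. Each site is selected independently with probability $m$. The contents of the selected sites are permuted uniformly.

In **model B**, which I consider for $m=0$, the row is sorted with the oldest on the left. The dead are removed and all children are appended.

The text of [1] codes sex by the parity of the age, and does not fix the order of filling gaps or the form of a move. The fair coin and the two uniform choices are my conventions.

Write $N_t$ for the length of the row and $Z_t$ for the population. Survival means $Z_t>0$ for all $t$. The *fertility* $pL$ is the mean number of children of a couple of peers who stay together. Put
$$\varepsilon=\frac{pL}2-1,\qquad q=(1-m)^2,\qquad T=\frac{a+D}2,\qquad \kappa=\frac{a-1}D .$$

## 3 Results and discussion

**Theorem 1.** *Let $m=0$. In both models, extinction is almost sure from every row if $pL\le2$. If $pL>2$, there are rows with survival probability arbitrarily close to 1.*

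For $\lambda>1$ define
$$\pi^\lambda(i)=\frac{\lambda^{-i}}{\sum_{j=1}^D\lambda^{-j}},\qquad \varphi_k=\sum_{i:\ i+k\in F\ (\mathrm{mod}\ D)}\pi^\lambda(i),$$
$$\frac2{P(\lambda)}=\Big(\sum_{i\in F}\lambda^{-i}\Big)\Big(1-\frac{1-q}{\varphi_0}\sum_{k\ge0}(q/\lambda)^k\varphi_k(1-\varphi_k)\Big).\tag{1}$$
Since $\varphi_k$ is periodic in $k$, the function $P$ is rational.

**Theorem 2.** *There is $m_0(a,D)>0$ such that for $0<m<m_0$ the function $P$ has a unique minimizer $\lambda_c>1$. With $p_c=P(\lambda_c)$, model A has the following properties.*

*(i) If $p<p_c$, extinction is almost sure from every row.*

*(ii) If $p_c\le p<1$, a row consisting of one newborn male and one newborn female survives with positive probability. Indeed, with positive probability $Z_{t+1}/Z_t$ tends to the largest root $\lambda\ge\lambda_c$ of $P(\lambda)=p$.*

*(iii) As $m\to0$,*
$$p_cL=2+4\sqrt{\frac{(a-1)(a+D)}D\,m}+O(m),\qquad \log\lambda_c=2\sqrt{\frac{(a-1)\,m}{D(a+D)}}+O(m).$$

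**Corollary.** *There is $c(a,D)>0$ such that, for every $m\in[0,1]$, model A dies out almost surely when $pL\le2+c\sqrt m$.*

The proof compares the row with a deterministic map. For urn models, growth near an attractor of the mean dynamics was established by Benaïm, Schreiber and Tarrès [7], and convergence to a semi-stable point was studied by Pemantle [8]. I use these ideas, together with Fisher's reproductive value and the standard method of invariant cones. The main work is to exclude every kind of growth below $p_c$, including oscillating growth.

Unless stated otherwise, $c,C>0$ depend only on $a$, $D$ and previously fixed constants.

### Pair densities

Close the row into a ring, for counting only, and let $\mu$ be the symmetrized empirical law of adjacent pairs of site types. Let $\pi$ be its marginal and $g=\pi(\text{gap})$. For any symmetric law $\mu$ put
$$b=p\,\mu(\text{couples}),\quad v=g+\pi(\text{age }D),\quad u=\min(1,b/v),\quad \Lambda=1+(b-v)^+,$$
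with $u=1$ if $v=0$. Let $\iota$ be the law of a newborn. Let the kernel $K_u$ increase each age below $D$ by one. It turns every other site into a newborn with probability $u$, and into a gap otherwise. Define
$$\tilde\mu=\frac{(K_u\otimes K_u)\mu+(\Lambda-1)\,\iota\otimes\iota}{\Lambda},\qquad \Phi(\mu)=q\tilde\mu+(1-q)\,\tilde\pi\otimes\tilde\pi,$$
where $\tilde\pi$ is the marginal of $\tilde\mu$. The value of $u$ affects a mass of at most $2v$. Hence $\Phi$ is continuous, and the formula is uniformly Lipschitz in $b$.

**Lemma 1.** *Given the row at time $t$,*
$$\mathbb E|\mu_{t+1}-\Phi(\mu_t)|+\mathbb E|N_{t+1}/N_t-\Lambda(\mu_t)|\le CN_t^{-1/2}.$$

*Proof.* All errors below are in mean, and $N=N_t$. The number of births is $Nb+O(\sqrt N)$. A uniform set of gaps of given size can be coupled with independent choices so that they differ at $O(\sqrt N)$ sites.

In stage 4, draw independent types from the current marginal at the selected sites. Their counts differ from the required ones by $O(\sqrt N)$. Correcting uniformly chosen surplus entries gives a uniform arrangement of the required types.

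Thus, up to $O(\sqrt N)$ changed sites, each stage acts independently on the sites. The pair counts are then sums of locally dependent indicators. They have variance $O(N)$ and the means prescribed by $\Phi$. ∎

**Lemma 2.** *If $g\to1$ along every orbit of $\Phi$, extinction is almost sure from every row.*

*Proof.* Put $\eta=1/(48D^2)$ and let $\tau$ be the first time with $Z_t>\eta N_0$. Before $\tau$ the length stays $N=N_0$, since the population at most doubles in a step.

Consider a step $t<\tau$. Each newborn creates on average at most $8\eta$ adjacent pairs of individuals. In stage 4, a given individual is selected and lands next to another given individual with probability at most $4/N$. Indeed, given the selected set $S$ the bound is $4/|S|$, and $\mathbb E[1_{i\in S}/|S|]\le1/N$ by symmetry. So on average at most $24\eta Z_t$ adjacent pairs are created in the step.

Let $Q$ count all individuals who have lived by time $\tau\wedge n$. An individual lives for at most $D$ steps and a pair has at most $D$ children. Therefore
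$$\mathbb EQ\le Z_0+D(Z_0+24\eta D\,\mathbb EQ),$$
which gives $\mathbb EQ\le2(D+1)Z_0$. Let $n\to\infty$. If $Z_0/N_0\le\eta_1:=\eta/(4D+4)$, Markov's inequality gives $\tau=\infty$ and extinction with probability at least $1/2$.

By compactness, every orbit of $\Phi$ reaches $1-g<\eta_1/2$ within a bounded time. By Lemma 1 and uniform continuity, every sufficiently long row then dies out with probability at least $1/4$. The finitely many shorter rows die out with positive probability, because $p<1$. The extinction probability is thus bounded below uniformly, and Lévy's zero–one law finishes the proof. ∎

After $k$ iterations of $\Phi$, the law is invariant under flipping the sex of either member of a pair whose age is at most $k$. This follows by induction from the definition. After $D$ iterations, therefore, sexes are independent fair coins given the ages. Call such laws *balanced*. For them only ages need to be recorded.

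### Steady growth

Let $R$ advance both ages of a pair cyclically, and put $X(\mu)=\mu(F\times F^c)$, where $F^c$ includes gaps. A balanced law without gaps is determined by $\pi$ and its off-diagonal part $\nu$. When $b\ge v$, the map $\Phi$ on such laws is the smooth map $\Phi_0$ given by
$$\begin{gathered}
b=\frac{1+\varepsilon}L\big(\pi(F)-X(\nu)\big),\qquad \Lambda=1+b-\pi(D),\\
\pi'=\frac{(b,\pi(1),\dots,\pi(D-1))}\Lambda,\qquad \nu'=\frac q\Lambda R\nu+(1-q)(\pi'\otimes\pi')_{\rm off}.
\end{gathered}\tag{2}$$
I use these formulas to define $\Phi_0$ also for $\Lambda<1$.

Consider a fixed point with $\Lambda=\lambda>1$. Equations (2) give successively $\pi=\pi^\lambda$, then $\nu$, and then $p=P(\lambda)$ from $b=\lambda\pi(1)$. The fixed point is the probability law
$$\mu^\lambda=\sum_{k\ge0}(q/\lambda)^kR^k\big[q(1-\lambda^{-1})\delta_{(1,1)}+(1-q)\,\pi^\lambda\otimes\pi^\lambda\big].$$
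It charges $F\times F$, so $0<P<\infty$.

Each of these three eliminations solves a nonsingular linear equation, so it also applies to the linearized equations. Hence, if $J$ is the Jacobian of $\Phi_0$ at $\mu^\lambda$,
$$(J-I)\delta+\delta p\,\partial_p\Phi_0=0\iff(\delta,\delta p)\in\mathbb R\,\big(d\mu^\lambda/d\lambda,\ P'(\lambda)\big).\tag{3}$$

*Proof of Theorem 2(iii).* Put $\theta=(1-q)/(1-q/\lambda)$. At $\mu^\lambda$ the total mass $|\nu|$ is at most $\theta$, and $X$ is $\theta$ times a weighted mean of the numbers $\varphi_k(1-\varphi_k)$.

Set $h=\sqrt m$ and $\lambda=e^{hs}$. For $s>0$, the ratio $\theta/h$ extends analytically to $h=0$ with value $2/s$, while $\varphi_k\to L/D=1-\kappa$. Thus
$$LP/2=1+h\,(Ts+2\kappa/s)+O(h^2),\tag{4}$$
with two derivatives in $s$, uniformly on compact subsets of $(0,\infty)$.

Formula (1) also gives $LP/2\ge\lambda^a$ for all $\lambda$, and $LP/2\ge1+c\theta$ for $\lambda\le2$. Since $\theta$ decreases in $\lambda$, these bounds confine the minimum to a fixed compact interval of $s$. There (4) is strictly convex, with minimizer $\sqrt{2\kappa/T}+O(h)$. This proves uniqueness and both expansions. ∎

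It also follows that, for any fixed $M$ and small $m$, we have $P''(\lambda_c)>0$, and $P'>0$ on $(\lambda_c,e^{M\sqrt m}]$.

### The slow variable

Let $G$ be the Leslie matrix with $(Gz)(1)=z(F)/L$ and $(Gz)(i+1)=z(i)$. It is primitive and fixes the uniform law $\bar\pi$. Its left eigenvector, the reproductive value, is
$$\psi_i=\frac D{TL}\,\#\{j\in F:j\ge i\},\qquad \psi\cdot\bar\pi=1,\qquad\psi_1=D/T .$$
Define
$$\xi=\frac1L\sum_{k=0}^{D-1}X(R^k\nu).$$
This is the fraction of fertile time lost because neighbours differ in age. It is $R$-invariant and equals $\kappa$ at $\bar\pi\otimes\bar\pi$. Every off-diagonal pair has weight at least $1/L$ in $\xi$, because no nontrivial rotation preserves $F$.

**Lemma 3.** *There is a linear map $H$ such that, with $\sigma=\pi-\bar\pi-H(\nu,\varepsilon)$, the map $\Phi_0$ satisfies*
$$\sigma'=\bar G\sigma+O_2+O(m),\qquad \Lambda=1+\frac{\varepsilon-\xi}T+l(\sigma)+O_2 .$$
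*Here $l$ is linear, $\|\bar G\|\le\gamma<1$ in a suitable norm, and the remainders are smooth. The symbol $O_2$ denotes terms of second order in $(\sigma,\nu,\varepsilon)$.*

*Proof.* Put $\alpha=\pi-\bar\pi$ and $n=\Lambda-1$. At $m=0$ the linearization of (2) at the origin is
$$\alpha'=G\alpha+e\,\mathbf e_1-n\bar\pi,\qquad \nu'=R\nu,\qquad e=\varepsilon/D-X(\nu)/L .$$
Its $\alpha$-block $\bar G$ is the action of $G$ modulo $\bar\pi$, which has spectral radius below 1. The map $(\nu,\varepsilon)\mapsto(R\nu,\varepsilon)$ has its spectrum on the unit circle. Since the spectra are disjoint, a linear substitution $H$ separates the two blocks.

It remains to compute $n$ when $\sigma=0$. The linearized solution is then $D$-periodic. The vector $y_t=\alpha_t+\bar\pi\sum_{s<t}n_s$ satisfies
$$y_{t+1}=Gy_t+e_t\mathbf e_1,\qquad y_{t+D}-y_t=\bar\pi\sum_{s<D}n_s .$$
Hence $n_t=y_{t+1}(1)-y_{t+1-D}(1)$ is constant. Applying $\psi$ over one period gives $Dn=(D/T)(\varepsilon-\xi)$. ∎

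Fix $M$, and call a point *$h$-close* if $|\pi-\bar\pi|,|\nu|,|\varepsilon|\le Mh$ and $m\le h^2$. Let $\delta$ be the difference of two such points with the same $p,m$, and mark the second point by a hat. Lemma 3 and (2) give
$$\delta\sigma'=\bar G\,\delta\sigma+O(h|\delta|),\qquad \delta\nu'=\frac q\Lambda R\,\delta\nu+\frac{\delta\xi}TR\hat\nu+O(h|\delta\sigma|+h^2|\delta|).$$
Use the norm $W=\max\big(|\delta\nu|,\,|\delta\sigma|/(Kh)\big)$, with the $\ell^1$ norm on $\delta\nu$ and a large constant $K$. For small $h$,
$$W'\le\Big(\frac q\Lambda+Ch^2\Big)W+C|\hat\nu|\,|\delta\xi|,\qquad \delta\xi'=\Big(\frac q\Lambda+\frac{\hat\xi}T\Big)\delta\xi+O(h^2W).\tag{5}$$
The same estimates hold for tangent vectors.

**Lemma 4.** *Let $h$ be small. Take two orbits of $\Phi_0$, indexed by all integers, which consist of $h$-close points with $\Lambda\ge1+h/M$ and $\xi\ge h/M$. Then $|\delta\xi_t|\ge\sqrt h\,W_t$ for all $t$, and $\delta\xi_t$ does not take both signs. The same holds for polynomially bounded two-sided solutions of the linearization at such a fixed point.*

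*Proof.* If $\delta\xi\ge\sqrt h\,W$, then (5) gives
$$\delta\xi'\ge(q/\Lambda+ch)\,\delta\xi\ge(q/\Lambda+Ch^{3/2})\,\delta\xi\ge\sqrt h\,W'.$$
So this cone and its negative are forward invariant. Outside both cones, (5) gives $W'\le(1-ch)W$. A solution outside them at one time is outside them at all earlier times. It therefore grows exponentially backwards, which is excluded. ∎

### Extinction below the threshold

Consider a balanced orbit of $\Phi$, with gaps allowed. In this part all quantities are deterministic. Put $N_0=1$, $N_{t+1}=\Lambda_tN_t$, and
$$z_t(i)=N_t\pi_t(i),\qquad Z_t=\sum_{i=1}^Dz_t(i),\qquad V_t=\psi\cdot z_t,\qquad X_t=N_tX(\mu_t).$$
Then
$$z_{t+1}=Gz_t+e_t\mathbf e_1,\qquad V_{t+1}=V_t+\frac DTe_t,\qquad e_t=\frac{\varepsilon z_t(F)-(1+\varepsilon)X_t}L .\tag{6}$$

If $\varepsilon<0$, then $\sum_t z_t(F)<\infty$, so $z_t\to0$ and $g_t\to1$. Assume from now on that $0\le\varepsilon\le1$, so that $V_{t+1}\le(1+C\varepsilon)V_t$. Writing each cohort in terms of its size at birth shows that, for $t\ge D$,
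$$\sum_{i=1}^D\psi_iZ_{t+1-i}=\sum_{j=1}^DV_{t+1-j}.\tag{7}$$

**Lemma 5.** *There is $\ell(a,D)$ such that $S_t=\sum_{k<\ell}X_{t+k}$ satisfies $S_t\ge cmV_t$. If $m\le1/2$, then also*
$$S_t\ge cV_t\,(1-V_t/N_t-C\varepsilon).$$

*Proof.* Choose $k_0\ge1$ with $G^k>0$ for $k\ge k_0$, and let $\ell=k_0+2D$. By (6), $z_{t+k}(i)\ge cV_t-CS_t$ for $k_0\le k\le\ell$. So either $S_t\ge cV_t$, and we are done, or all these entries are at least $cV_t$. Assume the latter. The first bound then follows from $X_s\ge(1-q)\,z_s(F)\,(1-\pi_s(F))$.

By (7), some $s\in[t+k_0,t+k_0+D)$ has $Z_s\le(1+C\varepsilon)V_t$. Hence $g_s\ge1-V_t/N_t-C\varepsilon$. If $g_s>0$, nothing was appended in the step ending at $s$, and $1-u\ge g_s$ in that step. Just after filling, pairs of the form (newborn, non-newborn) therefore have unnormalized mass at least $g_sz_s(1)$.

A fraction $q^D$ of these pairs is untouched by mobility during the newborn's life. Since $a\ge2$, the second site can be fertile at all $L$ fertile times of the newborn only if it holds a peer. Thus $S_t\ge q^Dg_sz_s(1)$, which proves the second bound. ∎

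By (6) we also have
$$V_{t+\ell}\le(1+C\varepsilon)V_t-cS_t .\tag{8}$$

*Proof of Theorem 2(i).* Put $h=\sqrt m$. By (iii) we may assume $0\le\varepsilon\le Ch$. Suppose that $g_t\not\to1$ along some orbit, which we may take to be balanced. I will produce a fixed point $\mu^\lambda$. This forces $p=P(\lambda)\ge p_c$, so that Lemma 2 proves (i).

*Step 1: the orbit becomes $h$-close.* By Lemma 5 and (8), the ratio $y_t=V_t/N_t$ satisfies
$$y_{t+\ell}\le y_t\big(1+Ch-c(1-y_t)\big).$$
If $y_t\le1-C_1h$ at some time, with $C_1$ a large constant, iteration gives $y_t\to0$ and $g_t\to1$. Hence $y_t>1-C_1h$ for all $t$. On the other hand, (7) and $Z_s\le N_s$ give $y_t\le1+Ch$ for $t\ge D$.

Since $N_t$ is nondecreasing and $V_{t+1}\le(1+Ch)V_t$, both $N_{t+1}/N_t$ and $V_{t+1}/V_t$ are $1+O(h)$. By (6), $e_t$ and $X_t$ are $O(hN_t)$. The spectral gap of $G$ now gives $z_t=V_t\bar\pi+O(hN_t)$ for large $t$. In particular $g_t$ and $1-u_t$ are $O(h)$.

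From here on, merge gaps with age $D$, and let $\pi,\nu,\xi,\sigma$ refer to the merged law. A site of age $D$ now passes to age 1 with probability $u$ and otherwise waits. We have $\mu_{t+1}=R\mu_t+O(h)$, so the bound on $X$ at $D$ consecutive times gives $\xi_t=O(h)$. Hence $|\nu_t|=O(h)$.

*Step 2: the gaps disappear.* Since $g_{t+1}=(v_t-b_t)^+$, the true step differs from $\Phi_0$ by $O(g_t+g_{t+1})$. Also, $b_t$ differs from its value in (2) by $O(g_t)$. Lemma 3 gives
$$|\sigma_{t+1}|\le\gamma|\sigma_t|+C(h^2+g_t+g_{t+1}),\tag{9}$$
$$b_t-v_t=(\varepsilon-\xi_t)/T+O(|\sigma_t|+g_t+h^2).\tag{10}$$

Waiting increases $\xi$. Indeed, the pairs $(D,D)$ have mass $1/D-O(h)$, and a fraction $2u(1-u)$ of them becomes off-diagonal. All other pairs affected by waiting have total mass $O(h)(1-u)$. The net increase is at least $c(1-u)\ge cg_{t+1}$. Including growth and mobility, we obtain
$$\xi_{t+1}-\xi_t\ge2\kappa h^2+cg_{t+1}-\xi_t(b_t-v_t)^+-Ch^3.\tag{11}$$

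Put $Y_t=\xi_t-K_1h|\sigma_t|-K_2hg_t$, so that $0\le\xi_t-Y_t=O(h^2)$. Choose $K_1$ large and then $K_2$ large. For small $h$, (9)–(11) give
$$Y_{t+1}-Y_t\ge\kappa h^2+cg_{t+1}-C_2h(\varepsilon-Y_t)^+.\tag{12}$$
If ever $\varepsilon-Y_t\le\kappa h/(2C_2)$, then $Y$ increases by at least $\kappa h^2/2$ at every later step, which is impossible. Hence $\varepsilon-\xi_t\ge ch$ for all large $t$.

Summing (12) shows that the long-run average of $g_t$ is $O(h^2)$. By (9), so is that of $|\sigma_t|$. Thus $g_t+|\sigma_t|\le Ch^2$ at some late time. At that time (10) gives $b_t-v_t\ge ch$, so $g_{t+1}=0$. Induction with (9) and (10) shows that from then on
$$g_t=0,\qquad |\sigma_t|\le C'h^2,\qquad \Lambda_t\ge1+ch .$$
Finally, (11) gives $\xi_{t+1}\ge(1-Ch)\xi_t+\kappa h^2$, so $\liminf\xi_t\ge ch$.

*Step 3: there is a fixed point.* The limit set of the orbit is compact and is mapped onto itself. It therefore contains a two-sided orbit, which satisfies the hypotheses of Lemma 4. Apply that lemma to this orbit and its shift by one step. The bounded sequence $\xi_t$ is monotone, and
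$$\sqrt h\sum_tW_t\le\sum_t|\xi_{t+1}-\xi_t|<\infty .$$
So this orbit converges to a fixed point of $\Phi_0$ with $\Lambda>1$. ∎

### Survival at and above the threshold

**Lemma 6.** *Let $m$ be small. If $\lambda>\lambda_c$ and $P(\lambda)<1$, all eigenvalues of $J$ lie inside the unit circle. At $\lambda_c$, the eigenvalue 1 is algebraically simple and all others lie inside.*

*Proof.* Write $\lambda=e^r$. For $\sqrt m\le r\le r_0$ with $r_0$ small, the point $\mu^\lambda$ is $r$-close with a fixed $M$, and $|\nu|\le\theta\le Cm/r$. By (5),
$$W'\le(e^{-r}+Cr^2+Cm/r)\,W .$$
This is a contraction for $M_1\sqrt m\le r\le r_0$, if $M_1$ is large and $r_0$ is small.

Next let $r\ge r_0$. This range is bounded, because $\lambda^a\le L/2$. At $m=0$ the Jacobian is block triangular. One diagonal block is $R/\lambda$. The other is the derivative of a normalized primitive Leslie map at its Perron vector. Both have spectral radius below 1, and by compactness this persists for small $m$.

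For $\log\lambda_c\le r\le M_1\sqrt m$, Lemma 4 applies with $h=\sqrt m$, since $\xi\ge c\theta\ge ch$. An eigenvector with eigenvalue $\zeta$ of modulus 1 must then have $\delta\xi\ne0$. Normalize it so that $\delta\xi=1$. The sequence $\operatorname{Re}\zeta^t$ cannot change sign, so $\zeta=1$. By (3), this happens exactly when $P'=0$, that is, at $\lambda_c$. By continuity from $r=M_1\sqrt m$, the spectral radius is below 1 for $\lambda>\lambda_c$ and equals 1 at $\lambda_c$.

At $\lambda_c$ the eigenspace is one-dimensional by (3). A Jordan block would give a solution $\delta^1+t\delta^0$ whose $\xi$-component changes sign, contrary to Lemma 4. ∎

Near $\mu^\lambda$ the full map $\Phi$ is smooth, and $\Phi^D$ takes values in the balanced laws without gaps. Restoring sexes and gaps therefore adds only zero eigenvalues, and (3) remains valid. From now on $J$ is the full Jacobian.

*Proof of Theorem 2(ii).* Constants may now depend on $p$ and $m$. Let $\lambda$ be the largest root of $P(\lambda)=p$, which exists because $P\to\infty$. I first construct sets $U_t$, $t\ge t_0$, shrinking to $\mu^\lambda$, such that
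$$\text{the }ct^{-2}\text{-neighbourhood of }\Phi(U_t)\text{ lies in }U_{t+1}.\tag{13}$$
For $p>p_c$, take balls of radius $t^{-2}$ in a norm in which $J$ contracts.

For $p=p_c$, write a nearby point as $\mu^{\lambda_c+x}+y$, with $y$ in the stable space $\operatorname{Range}(J-I)$. We have
$$\Phi(\mu^{\lambda_c+x})=\mu^{\lambda_c+x}-\tfrac12P''(\lambda_c)\,x^2\,\partial_p\Phi+O(|x|^3).$$
By (3), $\partial_p\Phi$ is not in $\operatorname{Range}(J-I)$. Since $P''(\lambda_c)>0$, we can multiply $x$ by a nonzero constant to obtain
$$x'=x-x^2+O(|x|^3+|x||y|+|y|^2),\qquad |y'|\le\gamma_1|y|+C(x^2+|y|^2),$$
with $\gamma_1<1$. Take
$$U_t=\{1/(2t)\le x\le2/t,\ \ |y|\le K/t^2\},$$
with $K$ large and then $t_0$ large. The function $x-x^2$ is increasing near zero, and the margins at the two ends are $1/(4t^2)+O(t^{-3})$ and $2/t^2+O(t^{-3})$. So (13) holds.

Start at time $t_0$ from a row of length $N$ with pair law in $U_{t_0}$. Require at each step that both errors in Lemma 1 be below $ct^{-2}$. As long as this holds, $\mu_t\in U_t$ and the length grows by a factor of at least $(1+\lambda)/2$. The probability of ever failing is at most
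$$CN^{-1/2}\sum_{t\ge t_0}t^2\Big(\frac{1+\lambda}2\Big)^{-(t-t_0)/2},\tag{14}$$
which tends to 0 as $N\to\infty$. If there is no failure, $Z_{t+1}/Z_t\to\lambda$.

It remains to reach such a row from one couple. The interior of $U_{t_0}$ contains some $\mu^{\lambda_1}$ with $P(\lambda_1)<1$. By (1), $\sum_{i\in F}\lambda_1^{-i}>2$.

Over any finite time, with positive probability the sexes alternate in order of birth and stage 4 sorts the row in that order. The size $\beta_t$ of the newborn cohort can then be prescribed freely, subject to
$$\beta_0=2,\qquad \beta_t\le\Big(\sum_{i\in F}\beta_{t-i}-1\Big)^+ .$$

First take the maximal values. Since $L\ge3$, we obtain three consecutive cohorts of sizes at least $1,1,1$, later three of sizes at least $1,2,1$, and then one of size at least 3. A cohort of size $n\ge3$ leads in two generations to one of size at least $3n-4>n$. It also leads in $D$ generations to $D$ consecutive cohorts of size at least $n-D$. We therefore reach $D$ consecutive cohorts of size at least $2\lambda_1^D$, the first at some time $t_1$.

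After these cohorts, the choice $\beta_t=\lceil2\lambda_1^{t-t_1}\rceil$ is admissible. It gives arbitrarily long rows without gaps, whose composition tends to the marginal of $\mu^{\lambda_1}$. A typical path of the irreducible stationary Markov chain with pair law $\mu^{\lambda_1}$ needs only $o(N)$ changes to have that composition. The last permutation realizes this arrangement with positive probability, and its pair law lies in $U_{t_0}$. ∎

### Populations without mobility

*Proof of Theorem 1.* Give a weight to each individual alive at time $t$ and each time $s\ge t$ at which it will be fertile. If it has a right neighbour who will still be alive at $s$, the weight is the indicator that their sexes differ. Otherwise the weight is $1/2$. Let $\Psi_t$ be the sum of the weights and $C_t$ the number of couples.

In one step the weights with $s=t$ disappear, and their sum is at least $C_t$. Each newborn brings $L$ weights of mean $1/2$. Any other weight can change only from $1/2$ to an indicator of mean $1/2$. In both models, therefore,
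$$\mathbb E[\Psi_{t+1}\mid\text{past}]\le\Psi_t-(1-pL/2)\,C_t .$$
If $pL\le2$, this nonnegative supermartingale is almost surely bounded. If no further child is born, at most $\Psi_t$ birth trials remain. So the conditional probability of extinction is at least $(1-p)^{\Psi_t}$, and Lévy's law gives almost sure extinction.

Now let $pL>2$. In model A there is $\lambda>1$ with $P(\lambda)=p$, and $\mu^\lambda$ is linearly stable, as seen in the proof of Lemma 6. Long blocks of peers with sexes in the pattern MMFF approximate this law. Estimate (14) applies to them.

In model B, choose $\lambda>1$ with $\frac p2\sum_{i\in F}\lambda^{-i}>1$. Let $M_t$ count the adjacent pairs of opposite sex within the cohort of age 1 at time $t$. Given the past, $M_t+1$ dominates a binomial variable with parameters $\sum_{i\in F}M_{t-i}$ and $p/2$. Suppose $M_s\ge K\lambda^s$ at the preceding $D$ times, with $K$ large. By Chebyshev's inequality, this bound fails at time $t$ with probability $O(1/(K\lambda^t))$. The sum of these probabilities tends to 0 as $K\to\infty$. ∎

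*Proof of the Corollary.* For $m$ below a small constant $m_1>0$, use Theorems 1 and 2. For $m\ge m_1$, the first bound of Lemma 5 and (8) give $V_t\to0$ whenever $0\le\varepsilon\le cm_1$. The case $\varepsilon<0$ was treated after (6). Now apply Lemma 2. ∎

### Discussion

The square root has a simple meaning. Mobility mixes the ages at a rate of about $2m$, while growth at rate $r$ dilutes this disorder with fresh clusters of peers. The resulting loss of fertile time is about $2\kappa m/r$. Growth itself requires a relative excess of fertility of about $Tr$. The sum of these two costs is smallest at a strictly positive $r$. Hence the first population able to survive already grows exponentially, whereas in the branching processes of [3, 4] the critical population has growth factor 1 and dies out.

The results have limits. The exact threshold is proved for $m<m_0$, and I have not computed $m_0$. For larger mobility I have only the Corollary, and oscillating populations might survive below the minimum of (1). Theorem 1 confirms, under the conventions of Section 2, Pater's observation that hierarchy does not lower the threshold. His value 2.8 should not be equated with the exact value 2, since he used parity coding and counted tenfold growth of a small group as survival.
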